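\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Exact statistics of super-elastic collisions\\ between slow thermal clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slow head-on collisions of thermally vibrating clusters are studied
analytically from Hamilton's equations. For large harmonic clusters with a
Hertzian contact, we prove that the restitution coefficient $e$ has an explicit
limit distribution, which depends only on a scaled colliding speed $v$. Its
average lies between $1+2/v$ and $1+8/v$, and its density obeys a fluctuation
relation. The hypothesis of the theorem is verified for finite cubic crystals.
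For two classes of anharmonic clusters of fixed size, we prove that the average
of $e$ diverges as the colliding speed tends to zero.
\end{abstract}

\section{Introduction}\label{intro}

A small body at temperature $T$ can pass some of its vibrational energy to its
center of mass during a collision. The rebound speed $V'$ may then be larger
than the colliding speed $V$, so that the restitution coefficient $e=V'/V$
exceeds unity. Kuninaka and Hayakawa \cite{KH07} observed such super-elastic
collisions in simulations of Lennard-Jones clusters. They fitted the average by
\begin{equation}\label{fit}
\av{e}=\alpha_1-\alpha_2V^{1/5},
\end{equation}
which is the quasi-static law with an adjustable intercept $\alpha_1>1$. They
also tested a fluctuation relation numerically.

The effect was studied further by molecular dynamics \cite{KH09,KH12}, and by
simulation and perturbation theory for elastic spheres \cite{MH}. For elastic
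rods, Giese, Aspelmeier and Zippelius \cite{Giese,AGZ} derived an exact
stochastic equation of motion and discussed detailed balance, but studied the
distribution of $e$ numerically. The rigorous results of Tasaki \cite{Tasaki}
and of Maes and Tasaki \cite{MT} bound the gain from above, as does the
inequality of Jacob et al.\ \cite{Jacob} for quantum scattering. Such bounds
do not show that a cluster gains speed. To our knowledge, the distribution of
$e$ has not been derived for a three-dimensional Hamiltonian cluster.

In this paper, we derive this distribution for slow collisions of large harmonic
clusters at a sharply fixed speed. A slow collision turns out to consist of a
few separate kicks, each delivered by an exceptionally large thermal excursion
of the surface. We solve the resulting kick process exactly. We also show that
super-elasticity on average persists for anharmonic clusters, and that the
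intercept in (\ref{fit}) is replaced there by a divergence.

The model is defined in \S\ref{model}. In \S\ref{results}, we obtain the
distribution of $e$ and its average, verify our hypothesis for a crystal, treat
anharmonic clusters, and derive the fluctuation relation. We discuss the scope
of the results in \S\ref{discussion} and conclude in \S\ref{conclusion}.

\section{Model}\label{model}

Two clusters of reduced mass $\mu$ move along a line without rotating. Let $z$ be
the gap that they would have if undeformed, and $q=(q_1,\dots,q_n)$ the normal
coordinates of both clusters. Vibrations narrow the gap by $x=\sum_j\phi_jq_j$.
The Hamiltonian is
\begin{equation}\label{H}
H=\frac{p_z^2}{2\mu}+\sum_{j=1}^n\frac{p_j^2}{2}+U(q)
+\frac{k}{\alpha+1}(x-z)_+^{\alpha+1},
\end{equation}
where $\xi_+=\max(\xi,0)$ and $\alpha\ge1$. The contact force is
$F=k(x-z)_+^\alpha$, and Hertz's law is $\alpha=3/2$. The binding potential $U$
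is smooth and grows at least as a positive power of $|q|$.

Let $x_0(t)$ be the value of $x$ along a free internal trajectory drawn from the
canonical distribution at temperature $T$. In the remote past, the internal
motion follows this trajectory and $z=z_0-Vt$. Since $x_0$ is stationary, the
statistics do not depend on $z_0$. The velocity $\dot z$ never decreases, and
energy conservation shows that it has a finite limit $V'\ge0$.

A harmonic cluster has $U=\sum_j\omega_j^2q_j^2/2$ with $\omega_j>0$. In this
case we choose units such that $T=\av{x_0^2}=\av{\dot x_0^2}=1$. The unit of
speed is then of the order of the thermal speed of one atom, and $\mu$ is of the
order of the number of atoms. The process $x_0$ is Gaussian with covariance
\[
C(t)=\sum_j\phi_j^2\omega_j^{-2}\cos\omega_jt,\qquad C(0)=-C''(0)=1 .
\]
Eliminating the modes, as was done for rods in Ref.~\cite{Giese}, gives
$x(t)=x_0(t)+\int_{-\infty}^tC'(t-t')F(t')\,dt'$. The Schwarz inequality gives
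$|C'|\le1$, and therefore
\begin{equation}\label{back}
|x(t)-x_0(t)|\le\mu\,(\dot z(t)+V).
\end{equation}

We consider sequences of harmonic clusters in which $\mu\to\infty$, $\alpha$ is
fixed, and $k$ stays between two positive constants. We assume that there are
$\omega_{\max}$ and $\gamma>0$, independent of $\mu$, such that
\begin{equation}\label{decay}
\omega_j\le\omega_{\max},\qquad
|C(t)|\le(1+t^2)^{-\gamma}\quad\text{for }0\le t\le\mu^{4/3}.
\end{equation}
Each cluster is finite, so decay can be required only up to a finite time.

Our example is a pair of cubes, each made of $L^3$ equal atoms on a simple cubic
lattice with free boundaries. Each nearest-neighbor bond has an energy
proportional to the squared difference of the two displacement vectors. The
cubes collide corner to corner, and $x$ is the sum of the forward displacements
of the two corner atoms relative to their centers of mass. All material
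constants and $T$ are fixed. In our units, $\mu=L^3-1$ and $k$ has a positive
limit. We prove (\ref{decay}) for this crystal in \S\ref{crystal}.

The scales of a slow collision are as follows. Put
$b=\int_{-\infty}^\infty(1-r^2/2)_+^\alpha\,dr$. Let $u\sim\sqrt{2\ln\mu}$ be the
larger root of $u^\alpha\ee^{-u^2/2}=2\pi bk/\mu$, and define
\begin{equation}\label{scales}
\tau=2\pi\ee^{u^2/2}=\frac{\mu u^\alpha}{bk},\qquad
V_*=\frac1{u\tau}=\frac{bk}{\mu u^{\alpha+1}} .
\end{equation}
We shall see that $u$ is the gap at which the clusters rebound, $\tau$ is the
time between kicks, and $V_*$ is the velocity change in one kick. Below, $K$ and
$c$ denote positive constants which may change from line to line.

\section{Results}\label{results}

\subsection{Distribution of the restitution coefficient}

Let $J_1,J_2,\dots$ and $\lambda_1,\lambda_2,\dots$ be independent random
variables, where $\lambda_i$ is uniform on $(0,1)$ and
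$P(J_i>j)=\exp(-j^{1/(\alpha+1/2)})$. For $v>0$, define
\[
S_l=\sum_{i\le l}J_i,\qquad A_l=\sum_{i\le l}\lambda_iJ_i,\qquad
\nu=\min\{l:A_l>v\}.
\]

\begin{theorem}\label{main}
Assume (\ref{decay}), and let $V=vV_*$ with $v>0$ fixed. As $\mu\to\infty$,
$V'/V_*$ converges in distribution to
\begin{equation}\label{law}
v'=S_\nu-v .
\end{equation}
Thus $e$ converges in distribution to $e_v=v'/v$.
\end{theorem}

The temperature, the contact stiffness and the vibrational spectrum enter only
through $V_*$. The proof uses two lemmas. The first describes the high peaks of
$x_0$ in the variables
\[
s=t/\tau,\qquad y(s)=u\,[x_0(\tau s)-u].
\]
For a fixed process with decaying correlations it is classical \cite{LLR}. We
adapt the classical argument because our process changes with $\mu$.

\begin{lemma}\label{peaks}
Fix $M,M'>0$. With probability tending to one, the set of $s\in[-M,M]$ with
$y(s)>-M'$ consists of finitely many intervals, each containing a single peak
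$(s_i,y_i)$. Uniformly on such an interval,
\begin{equation}\label{parabola}
y=y_i-(1+o(1))\,r^2/2,\qquad r=u(t-\tau s_i).
\end{equation}
The points $(s_i,y_i)$ converge in distribution to the Poisson process of
intensity $\ee^{-y}ds\,dy$ on $[-M,M]\times(-M',\infty)$.
\end{lemma}

\begin{proof}
By Rice's formula, the mean rate of upcrossings of a level $a=u+y/u$ is
\begin{equation}\label{rice}
n_a=\frac{\ee^{-a^2/2}}{2\pi}=\frac1\tau\exp\Big(-y-\frac{y^2}{2u^2}\Big).
\end{equation}
In this proof $y$ is bounded. Write
$x_0(t)=x_0(0)C(t)-\dot x_0(0)C'(t)+\chi(t)$. The Gaussian process $\chi$ is
independent of $x_0(0)$ and $\dot x_0(0)$, and $\chi(0)=\dot\chi(0)=0$. We use
Rice's formula with marks \cite{LLR,AW}. It states that the rate of upcrossings
followed by a path with a given property is $n_a$ times the probability that
\begin{equation}\label{slepian}
aC(t)-RC'(t)+\chi(t)
\end{equation}
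has that property. Here the slope $R>0$ has density $R\ee^{-R^2/2}$ and is
independent of $\chi$.

Call an upcrossing regular if $u^{-1/4}\le R\le u^{1/4}$ and
$\max_{[0,1]}|\ddot\chi|\le u^{1/4}$. The derivatives of $\chi$ have variances
no larger than those of $x_0$, so
$\av{\max_{[0,1]}|\ddot\chi|}\le\omega_{\max}^2+\omega_{\max}^3$. Hence irregular
upcrossings have rate $o(n_a)$.

On $[0,1]$ we have $C''=-1+O(t^2)$, $C'''=O(1)$, $|C'|\le t$ and $1-C\ge ct^2$.
After a regular upcrossing at $t=0$, (\ref{slepian}) therefore gives
\begin{align*}
\ddot x_0&=-u+O(u^{1/4}) &&(0\le t\le u^{-1/2}),\\
x_0-a&\le-cat^2+u^{1/4}(t+t^2)<0 &&(u^{-1/2}\le t\le1).
\end{align*}
The excursion above $a$ thus has the shape (\ref{parabola}), its duration lies
between $u^{-5/4}$ and $3u^{-3/4}$, and no further upcrossing occurs within unit
time. In $[-M\tau,M\tau]$, the mean number of upcrossings is $O(1)$ and that of
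irregular ones is $o(1)$. At any fixed time, $P(x_0>a)=O(n_a/u)$. This proves the
first assertion.

Next, take finitely many disjoint intervals $I_j\subset[-M,M]$ and real numbers
$\bar y_j$. We show that
\begin{equation}\label{gumbel}
P\big(y\le\bar y_j\text{ on }I_j\text{ for all }j\big)\to
\prod_j\exp\big(-|I_j|\,\ee^{-\bar y_j}\big).
\end{equation}
Fill the intervals $\tau I_j$ with blocks of unit length separated by gaps of
length $\delta$. Sample each block on a grid of mesh $u^{-2}$. The grid detects
every regular excursion that starts in a block, unless it starts in the last
$u^{-1/2}$ of that block. Replacing continuous time by the grid therefore changes
the probability in (\ref{gumbel}) by $O(\delta)+o(1)$.

The grid of one block exceeds the level $a$ with probability $(1+o(1))n_a$. The
upper bound is $P(x_0>a)+n_a$. The lower bound holds because a block contains at
most one regular upcrossing. If the blocks were independent, the limit would thus
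be the right side of (\ref{gumbel}), with $|I_j|$ replaced by $|I_j|/(1+\delta)$.

Between different blocks, $|C|\le\rho=(1+\delta^2)^{-\gamma}<1$, because
$2M\tau\le\mu^{4/3}$ for large $\mu$. By the normal comparison lemma
\cite[Theorem 4.2.1]{LLR}, the error made in treating the blocks as independent
is at most
\[
K_\delta\sum|C|\exp\Big(-\frac{a^2+a'^2}{2(1+|C|)}\Big)
\le K'_\delta\sum|C|\,\tau^{-2/(1+|C|)} .
\]
The sums run over pairs of grid points $t,t'$ in different blocks, with levels
$a,a'$ and $C=C(t-t')$. Fix $0<\beta<(1-\rho)/(1+\rho)$. Pairs with
$|t-t'|\le\tau^\beta$ contribute $O(u^4\tau^{1+\beta-2/(1+\rho)})$. The others
have $|C|\le\tau^{-2\beta\gamma}$ and contribute $O(u^4\tau^{-2\beta\gamma})$.
Both terms vanish. Letting $\delta\to0$ proves (\ref{gumbel}).

Finally, divide $[-M,M]$ into $Q$ equal cells. Let $N_j$ count the upcrossings of
$y=-M'$ in cell $j$. By (\ref{rice}) and (\ref{gumbel}),
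\[
P(N_j\ge2)\le\av{N_j}-P(N_j\ge1)=O(Q^{-2})+o(1).
\]
Except with probability $O(1/Q)+o(1)$, the peaks are therefore exactly the cell
maxima that exceed $-M'$. The same holds for the Poisson process. By
(\ref{gumbel}), the joint distribution of the cell maxima converges to that for
the Poisson process. Letting $Q\to\infty$ completes the proof.
\end{proof}

We now define the kick process. Take the Poisson points $(s_i,y_i)$ on the whole
plane. A particle has position $\zeta(s)=-vs$ in the remote past. Its velocity
$w$ increases by $(y_i-\zeta(s_i))_+^{\alpha+1/2}$ at each time $s_i$, and is
constant otherwise.

\begin{lemma}\label{kicks}
Almost surely, the particle receives finitely many nonzero kicks and leaves with
positive velocity. This velocity has the distribution (\ref{law}).
\end{lemma}

\begin{proof}
Given the past, nonzero kicks occur at rate $\ee^{-\zeta}$, and the excess
$y_i-\zeta$ is exponential with unit mean. Introduce the clock
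$\sigma=\int_{-\infty}^s\ee^{-\zeta}ds$. In this clock, the kicks occur at the
times $\sigma_1<\sigma_2<\cdots$ of a Poisson process of unit rate, and have
independent sizes $J_i$. The quantity $G=\ee^{-\zeta}$ satisfies
$dG/d\sigma=-w$, so
\[
G(\sigma)=v\sigma-\sum_iJ_i\,(\sigma-\sigma_i)_+ .
\]
This function is concave and piecewise linear, and it tends to $-\infty$. It has
exactly one positive zero $\sigma_*$, where its slope is negative. Since
$ds=d\sigma/G$, this zero corresponds to $s=+\infty$. The number $\kappa$ of
kicks is therefore finite, and the final velocity is $S_\kappa-v>0$.

Condition on the $J_i$. We have $\kappa=l$ exactly when the root $\sigma$ of
$\sum_{i\le l}J_i(\sigma-\sigma_i)-v\sigma=0$ lies in $(\sigma_l,\sigma_{l+1}]$.
The left side has derivative $S_l-v$ in $\sigma$. Hence
\begin{align*}
P(\kappa=l\mid J)&=(S_l-v)\int_0^\infty d\sigma\,\ee^{-\sigma}
\int_{0<\sigma_1<\dots<\sigma_l<\sigma}
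\delta\Big(\sum_{i\le l}J_i(\sigma-\sigma_i)-v\sigma\Big)\prod_id\sigma_i\\
&=(S_l-v)\,(l-1)!\int_{1>\lambda_1>\dots>\lambda_l>0}
\delta(A_l-v)\prod_id\lambda_i ,
\end{align*}
where we substituted $\sigma_i=(1-\lambda_i)\sigma$. Now multiply by a bounded
function $f(S_l)$ and average over the $J_i$. All $l!$ orderings of the
$\lambda_i$ give the same value, so
\begin{equation}\label{key}
\av{f(S_l);\kappa=l}=\frac1l\,\av{f(S_l)\,(S_l-v)\,\delta(A_l-v)} .
\end{equation}

When $A_l=v$, we have $S_l-v=\sum_{i\le l}(1-\lambda_i)J_i$. By symmetry we may
replace $(S_l-v)/l$ in (\ref{key}) by $(1-\lambda_l)J_l$. Integration over
$\lambda_l$ then gives
\[
\Big\langle f(S_l)\Big(1-\frac{v-A_{l-1}}{J_l}\Big);\ 0\le v-A_{l-1}<J_l\Big\rangle
=\av{f(S_l);\,A_{l-1}\le v<A_l}.
\]
The last event is $\nu=l$. Thus $(\kappa,S_\kappa)$ and $(\nu,S_\nu)$ have the
same distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
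Choose $z_0=u$, and put $\zeta_\mu=u(z-u)$ and $w_\mu=\dot z/V_*$. By
(\ref{back}) and (\ref{scales}), the exact equations of motion are
\begin{equation}\label{scaled}
\frac{d\zeta_\mu}{ds}=w_\mu,\qquad
\frac{dw_\mu}{dt}=\frac ub\,(y-\zeta_\mu+B)_+^\alpha,\qquad
|B|\le bk\,u^{-\alpha}(w_\mu+v),
\end{equation}
where $B=u(x-x_0)$.

We first discard events of arbitrarily small probability. For $j\ge0$,
(\ref{rice}) shows that $y$ reaches $\delta j$ on a given unit interval of $s$
with probability at most $2\ee^{-\delta j}$. For an integer $M$, we thus have
\begin{equation}\label{cone}
y(s)<\delta|s|\quad\text{for all }|s|\ge M,
\end{equation}
except with probability at most $4\sum_{j\ge M}\ee^{-\delta j}$, uniformly in
$\mu$. Choose $\delta\in(0,v)$ small, then $M$ large, and then $M'$ large. By
Lemma \ref{kicks}, with probability as close to one as we wish, the kick process
has all its kicks in $(-M,M)$ and satisfies
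\[
w(M)>2\delta,\qquad \zeta(M)>\delta M+1,\qquad \min_s\zeta(s)>-M'+1 .
\]
By Lemma \ref{peaks} and Skorokhod's representation theorem, we may assume that
the finitely many peaks in $[-M,M]\times(-M',\infty)$ converge almost surely to
the Poisson points.

By (\ref{cone}), there is no contact before $s=-M$. Follow the solution from that
time for as long as $w_\mu<w(M)+1$ and $\zeta_\mu>-M'+1/2$. Under these
conditions $B=o(1)$, so the force vanishes outside the excursions above $-M'$.
During one excursion $\zeta_\mu$ changes by $o(1)$. By (\ref{parabola}) and
(\ref{scaled}), the velocity increases by
\[
\frac1b\int\Big(y_i-\zeta_\mu(s_i)+o(1)-(1+o(1))\frac{r^2}2\Big)_+^\alpha dr
=(y_i-\zeta_\mu(s_i))_+^{\alpha+1/2}+o(1).
\]
The right side is continuous in $y_i$ and $\zeta_\mu(s_i)$. Induction over the
peaks shows that $\zeta_\mu\to\zeta$ uniformly, and that the velocity after each
peak converges. In particular, the two conditions hold up to $s=M$, and
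$w_\mu(M)\to w(M)$.

After $s=M$, free motion gives $\zeta_\mu(s)>\delta s+1/2$, while $B=o(1)$. By
(\ref{cone}) there is no further contact, so $V'/V_*=w_\mu(M)$. Lemma \ref{kicks}
now gives the theorem.
\end{proof}

\subsection{Average restitution coefficient and colliding speed}

\begin{theorem}\label{mean}
The limit distribution has the average
\begin{equation}\label{D}
\av{e_v}=1+\frac{D(v)}v,\qquad
D(v)=2\av{A_\nu-v}=\av J\sum_{l\ge0}P(A_l\le v)-2v .
\end{equation}
The function $D$ is nondecreasing, with limits
\[
D(0+)=\Gamma(\alpha+3/2),\qquad
D(\infty)=\frac{2\,\Gamma(2\alpha+2)}{3\,\Gamma(\alpha+3/2)} .
\]
For the Hertzian contact, therefore,
\begin{equation}\label{hertz}
1+\frac2v\le\av{e_v}\le1+\frac8v\qquad\text{for all }v>0,
\end{equation}
and both constants are optimal. As $v\to0$, $P(e_v>1)\to1$. As $v\to\infty$,
$\sqrt v\,(e_v-1)$ converges to a centered Gaussian variable of variance
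$D(\infty)$, so $P(e_v>1)\to1/2$. The clusters of Theorem \ref{main} satisfy
\begin{equation}\label{fatou}
\liminf_{\mu\to\infty}\av e\ge1+D(v)/v>1 .
\end{equation}
\end{theorem}

\begin{proof}
Wald's identity gives $\av{S_\nu}=\av J\av\nu=2\av{A_\nu}$, and
$\av\nu=\sum_{l\ge0}P(A_l\le v)$. This proves (\ref{D}). Thus $D/2$ is the mean
overshoot at $v$ of a renewal process with increments $Y=\lambda J$. The mean
overshoot tends to $\av Y$ as $v\to0$, and to $\av{Y^2}/(2\av Y)$ as $v\to\infty$
\cite{Gut}. The stated limits follow from $\av J=\Gamma(\alpha+3/2)$ and
$\av{J^2}=\Gamma(2\alpha+2)$.

The function $P(Y>y)=\int_0^1\exp[-(y/\lambda)^{1/(\alpha+1/2)}]\,d\lambda$ is a
mixture of log-convex functions, and so is log-convex. In other words, $Y$ has a
decreasing failure rate. Brown \cite{Brown} proved that the mean overshoot is
then nondecreasing in $v$.

Since $v'\ge J_1-v$, we have $P(e_v>1)\ge P(J_1>2v)\to1$ as $v\to0$. For large
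$v$, write
\[
v'-v=\sum_{i\le\nu}(1-2\lambda_i)J_i+2(A_\nu-v).
\]
The summands have mean zero and variance $\av{J^2}/3$, and $\nu/v\to2/\av J$. The
last term is nonnegative and has bounded mean. Anscombe's central limit theorem
for random sums \cite{Gut} gives the Gaussian limit. Finally, (\ref{fatou})
follows from Theorem \ref{main} and Fatou's lemma, because $e\ge0$.
\end{proof}

\subsection{Decay of correlations in a finite crystal}\label{crystal}

\begin{proposition}
The cubic crystal of \S\ref{model} satisfies (\ref{decay}) for all large $L$.
\end{proposition}

\begin{proof}
Only displacements along the collision axis couple to the contact. Their modes
are products of cosines, labeled by $\theta_i=\pi j_i/(2L)$ with $0\le j_i<L$ for
$i=1,2,3$. After rescaling time by a factor that has a positive limit,
\[
C(t)=\frac1{Z_LL^3}\sum_{j\ne0}
\frac{\prod_i(2-\delta_{j_i0})\cos^2\theta_i}{\Omega^2}\cos\Omega t,\qquad
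\Omega^2=\sum_i\sin^2\theta_i .
\]
The normalization $Z_L$ has a finite positive limit. Modes with $\Omega<\eta$
carry total weight $O(\eta)$. We claim that
\begin{equation}\label{power}
|C(t)|\le Kt^{-c}\qquad(1\le t\le L^{9/2}).
\end{equation}

Fix $j_2$ and $j_3$. For $1\le r\le5$, we have
$\partial_{\theta_1}^r\Omega=P_r/\Omega^{2r-1}$, where $P_r$ is a trigonometric
polynomial in $\theta_1$ of degree at most $2r$. It never vanishes identically,
because $\Omega$ is not a polynomial in $\theta_1$. By compactness, its norm is
bounded below uniformly in $\theta_2$ and $\theta_3$. Factorizing it as a
polynomial of degree at most $20$ in $\ee^{i\theta_1}$ shows that the set
$|P_r|<\eta^{60}$ has length $O(\eta^3)$. This set consists of a bounded number
of intervals.

Let $L^{-1/3}\le\eta\le1$. Discard the modes with $j_1=0$, with $\Omega<\eta$, or
with $|P_r|<\eta^{60}$ for some $r\le5$. Their total weight is
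$O(\eta)+O(\eta^{-2}(\eta^3+L^{-1}))=O(\eta)$. The remaining values of $j_1$ form
a bounded number of intervals. On each, the weights are monotone and
$O(\eta^{-2}L^{-3})$. For the phase $\psi(j_1)=\Omega t/(2\pi)$, the derivative
$|\psi^{(r)}|$ lies within a factor $K\eta^{-60}$ of $tL^{-r}$.

We use two standard estimates for $\Sigma=\sum\ee^{2\pi i\psi(j_1)}$ over an
interval of length at most $L$ \cite[Ch.~2]{GK}. If $\psi'$ is monotone and
$\Lambda\le|\psi'|\le1/2$, the Kusmin--Landau bound is $|\Sigma|\le K/\Lambda$.
If $r\ge2$, $\Lambda\le1$ and $\Lambda\le|\psi^{(r)}|\le h\Lambda$, van der
Corput's bound \cite[Ch.~5]{Titchmarsh} is
\[
|\Sigma|\le K\big(hL\,\Lambda^{1/(2^r-2)}+L^{1-2^{2-r}}\Lambda^{-1/(2^r-2)}\big).
\]
Apply the first for $t\le L^{1/2}$. Apply the second for
$L^{r-3/2}\le t\le L^{r-1/2}$, with $r=2,\dots,5$. Since
$2^{2-r}>\frac32(2^r-2)^{-1}$, every case gives $|\Sigma|\le K\eta^{-K}Lt^{-c}$.
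Partial summation and the sum over $j_2,j_3$ yield
$|C(t)|\le K(\eta+\eta^{-K}t^{-c})$. Taking $\eta$ to be a small negative power
of $t$ proves (\ref{power}).

Return to the original time unit. The frequencies are bounded, so
$0\le C(t)\le1-t^2/3$ on some fixed interval $[0,t_0]$. On any fixed interval
$[t_0,t_1]$, $C$ converges uniformly to the Fourier transform of a probability
density. Its modulus is therefore bounded away from one there. Together with
(\ref{power}) and $\mu^{4/3}<L^4$, this gives (\ref{decay}) for small $\gamma$.
\end{proof}

\subsection{Anharmonic clusters of fixed size}

We now fix the cluster and $T>0$, and let $V\to0$. The internal motion is free
until the first touch, and later touches can only increase $\dot z$. A lower
bound on the first impulse is therefore a lower bound on $\mu(V+V')$.

Suppose that the binding potential of each cluster is analytic near a
nondegenerate minimum, and that every mode has $\phi_j\ne0$. For each cluster
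separately, we impose the usual conditions of Kolmogorov--Arnold--Moser (KAM)
theory: there is no resonance of order at most four among the normal frequencies,
and the fourth-order Birkhoff normal form has a nonsingular Hessian in the
actions.

\begin{theorem}\label{kam}
Under these conditions, if $n>2\alpha$, the model (\ref{H}) satisfies
\[
c\,V^{-(n-2\alpha)/(n+1)}\le\av e\le K\,V^{-1}
\]
for all small $V$. For the Hertzian contact, the lower bound is
$cV^{-(n-3)/(n+1)}$.
\end{theorem}

\begin{proof}
Energy conservation bounds $\av{V'}$ by a constant. This is the upper bound.

The KAM theorem \cite{Poschel,DG} provides a Whitney-smooth family of invariant
tori of positive measure near the minimum, parametrized by their frequencies. We
take their amplitudes small and mutually comparable. After rescaling, the tori are
then $C^2$-close to the harmonic ones. Products of such tori for the two clusters
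fill a set of positive canonical probability. On each $n$-torus, the motion is
$\theta(t)=\theta(0)+\omega t$ with $\theta(0)$ uniform. The vector $\omega$ has
a bounded density, and $c\le|\omega|\le K$.

On a torus, $x=X(\theta)$ is close to a sum of $n$ cosines with nonzero
amplitudes. It therefore has a unique maximum, which is nondegenerate. Placing
this maximum at $\theta=0$, we have
\[
K_0^{-2}|\theta|^2\le X(0)-X(\theta)\le K_0^2|\theta|^2
\]
with a fixed $K_0\ge1$, where $|\theta|$ is the distance on the torus. On each
torus, choose the time origin so that $z=X(0)-Vt$ before the first touch. Put
\[
r=\varepsilon V^{1/(n+1)},\qquad t_1=r^2/V=\varepsilon^{n+1}r^{1-n}.
\]
There is no contact for $t<0$. A first touch in $[0,t_1]$ requires
$|\theta|\le K_0r$.

Call a torus good if $\omega t$ stays farther than $2K_0r$ from
$2\pi\mathbb Z^n\setminus\{0\}$ for $0\le t\le t_1$. A lattice point $2\pi l$ can
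violate this only if $|l|\le Kt_1$ and $\omega$ lies in a cone of angle
$O(r/|l|)$ around $l$. The bad tori thus have probability at most
\[
K\sum_{0<|l|\le Kt_1}(r/|l|)^{n-1}=O(r^{n-1}t_1)=O(\varepsilon^{n+1}).
\]
Fix $\varepsilon$ so that the good tori carry at least half of the probability
of the family. On a good torus, all times in $[0,t_1]$ with $|\theta|\le K_0r$
belong to a single passage of duration $O(r)$.

Consider the time spent in $|\theta|\le r/(4K_0)$ during $[t_1/2,3t_1/4]$. On a
good torus it is $O(r)$, while its mean is of order $r^nt_1=\varepsilon^{n+1}r$.
It is therefore positive with probability at least $c$. On this event, there is
no contact before the passage. During the passage, the free overlap
$x_0-X(0)+Vt$ is at least $r^2/4$ for a time at least $cr$.

Let $I$ be the impulse delivered during the passage. By Gronwall's inequality,
the true overlap differs from the free one by at most $KrI$ during this time. If
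$KrI\ge r^2/8$, then $I\ge cr$. Otherwise $I\ge k(r^2/8)^\alpha cr$. In both
cases $\mu(V+V')\ge cr^{2\alpha+1}$. Hence
$\av e+1\ge cV^{(2\alpha+1)/(n+1)-1}$, which proves the lower bound.
\end{proof}

For a hard wall, no KAM condition is needed and rotations can be included. As in
Ref.~\cite{Tasaki}, consider a cluster with an arbitrary translation-invariant
binding potential that keeps its diameter bounded. We assume only that its motion
and canonical distribution are well defined. A Lennard-Jones cluster that is
prevented from evaporating is an example. Let it have $N\ge2$ atoms of mass $m$,
and let it approach a flat wall which reflects each atom specularly.

\begin{theorem}\label{wall}
With $v_{\rm th}^2=(1-1/N)\,T/m$, we have for every $V>0$
\[
\av e\ge\frac{4(8\pi)^{1/4}}{3N}\Big(\frac{v_{\rm th}}V\Big)^{1/2}-1 .
\]
In particular, $\av e>1$ whenever $V\le2v_{\rm th}/N^2$.
\end{theorem}

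\begin{proof}
Let $x_0(t)$ be the distance by which the foremost atom leads the center of mass
in free motion. It is stationary, bounded and locally Lipschitz. The positions
determine which atom leads, so $\dot x_0(0)$ is a centered Gaussian variable of
variance $v_{\rm th}^2$.

The first impact occurs at the first solution of $x_0(t)+Vt=a$, where $a$ is the
position of the wall. Its speed is $g_1=\dot x_0+V\ge0$. By stationarity we may
average $a$ over $(0,1)$. Counting all solutions with speed in $[0,g]$ and
changing variables from $a$ to $t$, we find
\begin{align*}
P(g_1\le g)&\le\int dt\,
\av{\dot x_0+V;\ 0<x_0+Vt<1,\ 0\le\dot x_0+V\le g}\\
&=\frac1V\av{\dot x_0+V;\ 0\le\dot x_0+V\le g}\le\frac{g^2}{g_0^2},
\end{align*}
where $g_0^2=\sqrt{8\pi}\,v_{\rm th}V$. Hence
$\av{g_1}\ge\int_0^{g_0}(1-g^2/g_0^2)\,dg=2g_0/3$. The wall only pushes, so
$Nm(V+V')\ge2mg_1$. Taking the average gives the result.
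\end{proof}

\subsection{Fluctuation relation}

Finally, we return to the limit distribution (\ref{law}). Let $f_J$ be the
density of $J$, and put $h(a,a')=f_J(a+a')/(a+a')$ for $a,a'>0$. For the Hertzian
contact, $h=\frac12(a+a')^{-3/2}\exp(-\sqrt{a+a'})$.

\begin{theorem}\label{FR}
The scaled rebound speed has the density
\begin{equation}\label{density}
p(v'|v)=v'\sum_{l\ge1}\frac1l\,h^{*l}(v,v'),
\end{equation}
where $h^{*l}$ is the $l$-fold convolution in both variables. Consequently,
\begin{equation}\label{sym}
v\,p(v'|v)=v'\,p(v|v').
\end{equation}
\end{theorem}

\begin{proof}
The pair $(\lambda J,(1-\lambda)J)$ has density $h$, so $(A_l,S_l-A_l)$ has
density $h^{*l}$. Summing (\ref{key}) over $l$ gives (\ref{density}). The
symmetry of $h$ gives (\ref{sym}).
\end{proof}

In terms of kinetic energies, (\ref{sym}) says that a collision with energy loss
$W$ has the same probability density as its reverse. This is the limiting form of
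the relation tested in Ref.~\cite{KH07}. The Boltzmann factor in that relation
tends to one here, because $W$ is of order $\mu V_*^2\to0$.

\section{Discussion}\label{discussion}

Equation (\ref{D}) explains why slow collisions are super-elastic on average.
The average gain in speed is twice the mean overshoot of a renewal process. It is
positive because momentum is transferred in kicks of finite size. The gain in
energy is much smaller than $T$, so it is compatible with the $O(T)$ correction
to the second law \cite{MT}. In the models treated here, the average restitution
coefficient has no finite intercept at zero speed, and (\ref{fit}) cannot be
extrapolated there.

The results have several limitations. For Hertzian clusters of $N$ atoms, $V_*$
is of order $N^{-1}(\ln N)^{-5/4}$ times the thermal speed of one atom. This is
well below the speeds simulated in Ref.~\cite{KH07}, so our theorems do not
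contradict the fit within the simulated range. The limit in Theorem \ref{main}
may be approached slowly, since our error terms are inverse powers of $\ln\mu$.
For the averages of finite clusters we have proved the lower bound (\ref{fatou}),
but not convergence.

Our contact forces are repulsive and have finite range. Adhesion and long-range
tails are not covered. The exact distribution requires harmonic binding and a
single contact. For anharmonic clusters we have only the bounds of Theorems
\ref{kam} and \ref{wall}, although the two exponents in Theorem \ref{kam} differ
by only $4/(n+1)$ for the Hertzian contact.

\section{Conclusion}\label{conclusion}

We have derived the distribution of the restitution coefficient for slow
collisions of large harmonic clusters from Hamilton's equations, with no fitting
parameter. It is the distribution of a stopped sum of independent kicks, and it
obeys a fluctuation relation. For the Hertzian contact, its average lies between
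$1+2V_*/V$ and $1+8V_*/V$. We have also proved that the average restitution
coefficient diverges at small speed for anharmonic clusters under the KAM
conditions, and for arbitrary clusters at a hard wall.

\end{document}
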